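\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb,latexsym}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\p{\partial}
\def\im{\mathrm{Im}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Covariant anomaly, horizon stability and the minimal Hawking flux of a black hole in rainbow gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Covariant anomaly, horizon stability ...}
\institute{}

\abstract{Peng and Wu (arXiv:0709.0167) obtained the Hawking flux of a rainbow Schwarzschild black hole
from the covariant anomaly with the probe energy held fixed. They left open its correlation with the
emitted energy, and the endpoint of the evaporation. We let each quantum of a massless scalar field probe
the geometry with its own energy, and show that finiteness of the covariant energy-momentum tensor across
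the horizon fixes the whole late-time spectrum. We then find the necessary and sufficient condition on the
rainbow functions for this boundary condition to be stable. Whenever the two functions differ, there is a
critical mass below which every localized coherent disturbance produces unbounded stress at the horizon.
Above that mass, the flux per channel is at least $6/\pi^2$ times the ordinary anomaly flux, and this
constant is optimal. No choice of the rainbow functions can therefore halt the evaporation and leave a
stable horizon.
\PACS{{04.70.Dy,} 04.62.+v, 04.60.Bc}
\keywords{Hawking radiation, gravity's rainbow, covariant anomaly, black hole remnant}
}

\maketitle

\section{Introduction}

Several approaches to quantum gravity suggest that the relation between energy and momentum is deformed
near the Planck scale. In doubly special relativity it becomes $E^2f_1^2(E) -p^2f_2^2(E) = m_0^2$, where
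$f_1$ and $f_2$ tend to one at low energy. Magueijo and Smolin \cite{MS} carried this idea over to curved
space-time by letting the metric depend on the energy $E$ of the probe. Their theory, called gravity's
rainbow, has a modified Schwarzschild solution of temperature $T = f_2/(8\pi Mf_1)$, whose thermodynamics
was studied in \cite{LLZ}.

A separate line of work relates Hawking radiation to anomalies. Robinson and Wilczek \cite{RW} found that
the Hawking flux is the one required to cancel the gravitational anomaly of the chiral theory near the
horizon. Iso, Umetsu and Wilczek \cite{IUW} included gauge anomalies and imposed the boundary condition on
the covariant currents, and Banerjee and Kulkarni \cite{BK} gave a wholly covariant formulation. In this
form the method yields only the total flux. The spectrum has been recovered by imposing regularity on an
infinite tower of higher-spin currents \cite{IMU,BC}.

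Peng and Wu \cite{PW} applied the covariant method to the rainbow black hole and obtained the flux
$\pi T^2/12$. They treated $E$ as a constant unrelated to the radiation. As open problems, they proposed
to correlate it with the energy of the emitted particle and then to study the endpoint of the evaporation.

Later answers to the second problem disagree. Ali \cite{Ali} set $E = 1/2M$ and found a remnant of zero
temperature, a conclusion extended to other black objects in \cite{AFK}. With the same rainbow functions
but a different estimate of $E$, no such remnant appears \cite{GK,MWY}. The work closest to ours is that
of Mu, Wang and Yang \cite{MWY}. They identified $E$ with the energy of each emitted particle, obtained the
spectrum by the tunneling method, and evaluated the luminosity in geometric optics. For a standard family
of rainbow functions, they found complete evaporation or a remnant depending on the parameters. These
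studies do not examine whether the rainbow dynamics keeps the horizon regular, although regularity is the
premise of the anomaly method.

In this paper we treat both problems for general rainbow functions, without expanding in the Planck
length. We first derive the spectrum of \cite{MWY} from a single condition on the covariant
energy-momentum tensor. Our main results are an exact criterion for the stability of that condition, Eq.
(\ref{crit}), and the optimal lower bounds on the flux and the luminosity that follow from it, Eqs.
(\ref{minflux}) and (\ref{minlum}). They show that an evaporating rainbow black hole reaches an
instability at a positive mass and cannot stop radiating before it gets there.

Section \ref{model} sets up the field theory. Section \ref{flux} derives the Hawking flux, and Section
\ref{stab} the stability criterion. In Section \ref{endp} we obtain the bounds and the critical mass.
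Our conclusions and the limits of the analysis are given last.

\section{Scalar field on the rainbow Schwarzschild black hole}
\label{model}

In Planck units, the metric of \cite{MS,PW} is
\be
ds^2 = -\frac{F}{f_1^2}dt^2 +\frac{dr^2}{Ff_2^2} +\frac{r^2}{f_2^2}d\Omega_2^2 \, ,
\quad F = 1 -\frac{2M}{r} \, .
\label{metric}
\ee
We write $\kappa = 1/4M$ and $T_0 = 1/\beta = \kappa/2\pi$ for the undeformed surface gravity and
temperature, and $r_* = r +2M\ln|r/2M -1|$. For a massless scalar mode $e^{-i\omega t}\psi(r)Y_{lm}/r$ we
put $E = |\omega|$. The wave equation becomes
\be
\frac{d^2\psi}{dr_*^2} +(k^2 -V_l)\psi = 0 \, , \qquad
k = \omega\frac{f_1(|\omega|)}{f_2(|\omega|)} \, ,
\label{radial}
\ee
with the usual potential $V_l = F[l(l+1)/r^2 +2M/r^3]$.

We assume that $k(\omega)$ is smooth with positive derivative on an interval
$0 < \omega < \omega_{\max} \leq \infty$ and maps it onto $(0,\infty)$, so that every wave number has one
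frequency. We denote the inverse function by
\be
\omega = h(k) \, , \qquad h(-k) = -h(k) \, , \qquad h'(0) = 1 \, .
\ee
Ordinary propagation, $h(k) = k$, corresponds to $f_1 = f_2$.

In terms of $v = t +(f_1/f_2)r_*$, the radial part of the metric is $-Fdv^2/f_1^2 +2dvdr/(f_1f_2)$. For
every $E$ it is regular at $r_H = 2M$, and the lines of constant $v$ are ingoing null geodesics. On these
lines we use the energy-independent coordinates
\be
x = 2r_* \, , \qquad X = \frac1\kappa\Big(\frac{r}{2M} -1\Big)e^{r/2M} \, .
\ee
The second is smooth across the horizon, and $X = e^{\kappa x}/\kappa$ outside it.

As usual in the anomaly method, we drop $V_l$ near the horizon. Its effects are restored at the ends of
Sections \ref{flux} and \ref{stab}. The outgoing modes of each partial wave $\varphi$ are then
$e^{-ih(k)v}|\kappa X|^{ik/\kappa}$ on either side of the horizon. With the convention
$\hat w(k) = \int w(x)e^{-ikx}dx$, the exterior field evolves by
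\be
\hat\varphi(v,k) = e^{-ivh(k)}\hat\varphi(0,k) \, .
\label{evol}
\ee
Here different energies are superposed at equal $v$. Superposing them at equal $t$ gives the same law,
with $(t,r_*)$ in place of $(v,x)$.

We quantize the outgoing field with the canonical commutator on each line. The current $J = \p_X\varphi$
is
\be
J(X) = \int_0^\infty dp\sqrt{\frac{p}{4\pi}}\big(b_pe^{ipX} +b_p^\dagger e^{-ipX}\big) \, ,
\ee
and its smeared form $J(\xi) = \int J\xi\,dX$ obeys
\be
[J(\xi_1),J(\xi_2)] = \frac i2\int\xi_1'\xi_2\,dX \, .
\label{ccr}
\ee
The state annihilated by all $b_p$ is the Unruh vacuum. For real $\xi$, the variance of $J(\xi)$ in this
state is
\be
c(\xi) = \frac1{4\pi}\int_0^\infty p\,|\tilde\xi(p)|^2dp \, ,
\label{cvac}
\ee
where $\tilde\xi$ is the Fourier transform in $X$. If $\xi$ is supported outside the horizon, we identify
it with the function $w(x) = \xi(X)$. The vacuum correlator of $\p_x\varphi$ there is
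$-\kappa^2/[16\pi\sinh^2\frac\kappa2(x -x' +i0)]$, and its Fourier transform gives the standard formula
\be
c(w) = \frac1{4\pi}\int_0^\infty k\coth\frac{\beta k}{2}\,|\hat w(k)|^2dk \, .
\label{cth}
\ee

\section{Covariant anomaly and the Hawking spectrum}
\label{flux}

At fixed $E$, the reduced metric has the metric function $f = Ff_2/f_1$, and the covariant anomaly is
\cite{BK,PW}
\be
\nabla_\mu\widetilde T^\mu_{~t} = \p_r\widetilde N^r_{~t} \, , \qquad
\widetilde N^r_{~t} = \frac{2ff'' -f'^2}{192\pi} \, .
\ee
Together with the trace anomaly, it determines the outgoing component as
$\widetilde T_{uu} = \; :\!(\p_u\varphi)^2\!: +\widetilde N^r_{~t}$ \cite{BK,IMU}, where the normal ordering
refers to the retarded time $u = v -(f_1/f_2)x$. When we pass from $u$ to $x$, the rainbow functions
cancel:
\be
\widetilde T_{xx} = \; :\!(\p_x\varphi)^2\!:_x +N(r) \, , \quad N = \frac{2FF'' -F'^2}{192\pi} \, .
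\ee
All the metrics (\ref{metric}) thus give the same expression for this component, so it can be used for a
field that contains all energies at once.

By the correlator above, normal ordering with respect to $X$ is given by
$:\!(\p_x\varphi)^2\!:_x \; = (\kappa X)^2\!:\!J^2\!: +\kappa^2/48\pi$. Since $N(r_H) = -\kappa^2/48\pi$,
\be
\widetilde T_{XX} = \; :\!J^2\!: +\frac{N(r) -N(r_H)}{(\kappa X)^2} \, .
\label{TXX}
\ee
The last term is smooth, because $N' = FF'''/96\pi$ vanishes at the horizon.

The customary boundary condition is $\la\widetilde T_{xx}\ra \to 0$ as $r \to r_H$ from outside. For a
stationary state with occupation numbers $n(k)$, it says only that
$\int_0^\infty kn\,dk/2\pi = \kappa^2/48\pi$. This does not determine the energy flux
$\int_0^\infty hh'n\,dk/2\pi$ when $h$ is nonlinear. We require instead that $\widetilde T_{XX}$ have a
finite average over an interval that contains the horizon.

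To state this precisely, let $g(X)$ be real, smooth, compactly supported and equal to one near $X = 0$.
Represent the state by a vector $\Psi$, purifying it if necessary, and define
\be
Q = \frac1\pi\int_0^\infty\|B_p\Psi\|^2dp \, , \qquad B_p = J(ge^{-ipX}) \, .
\label{Q}
\ee
Split the two-point function into its vacuum part and its symmetric, normal-ordered part. If the latter is
smooth, the $p$ integral gives
\be
Q = \int g^2\la:\!J^2\!:\ra\,dX +\frac1{8\pi}\int g'^2dX \, .
\ee
This is the identity behind Fewster's quantum energy inequality \cite{Few}. For other states, Eq.
(\ref{Q}) defines the average, possibly as $+\infty$. In view of Eq. (\ref{TXX}), our covariant boundary
condition is $Q < \infty$.

We now show that this one condition fixes the spectrum. The strategy of tracing a detector back to the
horizon is due to Fredenhagen and Haag \cite{FH}, who assumed the short-distance form of the two-point
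function. Here that form is deduced from the stress tensor (see \cite{San} for related bounds on fields).

Let $\xi$ be a real test function supported where $g = 1$. Write $\xi = \xi_- +\overline{\xi_-}$ with
$\xi_- = \int_0^\infty\tilde\xi(-p)e^{-ipX}dp/2\pi$. Then $J(\xi) = A +A^\dagger$, where
\be
A = J(g\xi_-) = \frac1{2\pi}\int_0^\infty\tilde\xi(-p)B_p\,dp \, .
\ee
The Schwarz inequality gives
\be
2\|A\Psi\| \leq \delta \, , \qquad \delta^2 \equiv Q\int\xi^2dX \, .
\ee
As $g = 1$ on the support of $\xi$, Eqs. (\ref{ccr}) and (\ref{cvac}) give
$[J(\xi),A^\dagger] = c(\xi) \equiv c$. Hence $J(\xi)^2 = J(\xi)A +A^\dagger J(\xi) +c$, and so
$\big|\|J(\xi)\Psi\|^2 -c\big| \leq \delta\|J(\xi)\Psi\|$. It follows that
\be
\big|\,\|J(\xi)\Psi\| -\sqrt c\,\big| \leq \delta \, .
\label{est1}
\ee
Next let $Z(\theta) = \la e^{i\theta J(\xi)}\ra$. Differentiating, and commuting $A^\dagger$ to the left,
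we get $|Z' +c\theta Z| \leq \delta$. Integration from $0$ to $1$ yields
\be
\big|\la e^{iJ(\xi)}\ra -e^{-c/2}\big| \leq \delta \, .
\label{est2}
\ee

Suppose that $Q < \infty$ at $v = 0$ and that the exterior two-point function is a tempered distribution
in $x$. By continuity, both estimates then hold for Schwartz functions of $x$ supported where $g = 1$.
Take a real wave packet $w(x)$ such that $\hat w$ is smooth with compact support away from $k = 0$. By Eq.
(\ref{evol}), measuring $J(w)$ at time $v$ is the same as measuring $J(w_v)$ at time zero, where
\be
w_v(x) = \frac1{2\pi}\int\hat w(k)e^{ikx +ivh(k)}dk \, .
\ee
Choose $s > 0$ with $h' \geq 2s$ on the support of $\hat w$. For $x \geq -sv$, the derivative of the phase
is at least $(sv +|x|)/2$. Repeated integration by parts shows that $w_v$ and its derivatives are smaller
there than any power of $1/(v +|x|)$.

Split $w_v$ with a fixed smooth step placed on $[-sv, 1 -sv]$. The outer piece tends to zero as a Schwartz
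function. Its action on $\Psi$, its vacuum variance and its commutator with the inner piece therefore all
tend to zero. For large $v$ the inner piece lies where $g = 1$, and for it
\be
\delta^2 \leq Q\,e^{\kappa(1 -sv)}\int w^2dx \longrightarrow 0 \, .
\ee
Since $c(w_v) = c(w)$ by Eq. (\ref{cth}), the estimates (\ref{est1}) and (\ref{est2}) give
\be
\la J(w_v)^2\ra \to c(w) \, , \qquad \la e^{iJ(w_v)}\ra \to e^{-c(w)/2} \, .
\ee
Thus \emph{every such state, whether or not it is stationary or Gaussian, tends on these wave packets to
the Gaussian state with $n(k) = 1/(e^{\beta k} -1)$.} The flux of this state in each channel is
\be
\Phi = \frac1{2\pi}\int_0^{\omega_{\max}}
\frac{\omega\,d\omega}{\exp[8\pi M\omega f_1(\omega)/f_2(\omega)] -1} \, .
\label{Phi}
\ee
If $f_1$ and $f_2$ are frozen, this reduces to the value $\pi T^2/12$ of \cite{PW}.

By Eq. (\ref{radial}), a mode reaches infinity with the ordinary Schwarzschild transmission probability
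$\Gamma_l(Mk)$. With no radiation coming in, the luminosity is \cite{Page}
\be
L = \frac1{2\pi}\int_0^\infty\Gamma(Mk)\,hh'n\,dk \, , \quad \Gamma = \sum_l(2l+1)\Gamma_l \, .
\label{L}
\ee
Eqs. (\ref{Phi}) and (\ref{L}) agree with the tunneling formulas of \cite{MWY}, apart from the kinematic
cutoff on $\omega$ added there.

\section{Stability of the covariant boundary condition}
\label{stab}

So far we have imposed $Q < \infty$ at one instant. Since the evolution (\ref{evol}) is nonlocal, the value
$Q(v)$ at later times need not remain small, or even finite. Let
\be
{\cal E} = \int\la:\!J^2\!:\ra\,dX = \int_0^\infty p\,\la b_p^\dagger b_p\ra\,dp
\ee
be the energy of an excitation of the Unruh vacuum. We call the horizon \emph{stable} if $Q(v)$ is bounded
for $v \geq 0$ in every state with finite initial ${\cal E}$. In general relativity, stability follows
from the red-shift at the horizon (compare \cite{DR}). We will prove that \emph{the rainbow horizon is
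stable if and only if $h$ extends analytically to the strip $|\im k| < \kappa/2$ and satisfies}
\be
\im h(k)\;\im k \geq 0 \qquad \mbox{for} \quad |\im k| < \frac\kappa2 \, .
\label{crit}
\ee

Functions of this type occur in Kato's work on positive commutators \cite{Kato}, and their connection with
Loewner's theory is discussed in \cite{HK}. Our sufficiency argument is a version of Kato's positivity for
an exponential weight. The converse of his theorem is false in general \cite{FI}, and we prove necessity
directly.

Both parts use the Paley--Wiener theorem for the strip $\Sigma = \{-\kappa/2 < \im k < 0\}$ \cite{PaW}.
It states that $\phi(y)$ and $e^{-\kappa y/2}\phi(y)$ are both square integrable if and only if $\hat\phi$
is the boundary value of a function analytic in $\Sigma$ with uniformly bounded $L^2$ norms on horizontal
lines. In that case, for $0 < a < \kappa/2$,
\be
\int|\hat\phi(k -ia)|^2dk = 2\pi\int e^{-2ay}|\phi(y)|^2dy \, .
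\label{pw}
\ee

First assume the criterion. Describe one $b$-particle by a wave function $\phi(y)$ in the variable
$y = -\kappa^{-1}\ln p$, so that ${\cal E} = \int e^{-\kappa y}|\phi|^2dy$. The ordinary evolution
$\varphi(X) \to \varphi(e^{-\kappa v}X)$ shifts $y$ by $v$ and multiplies $\hat\phi(k)$ by $e^{-ivk}$. The
rainbow evolution replaces the frequency $k$ by $h(k)$. It therefore preserves the vacuum and multiplies
$\hat\phi$ by $e^{-ivh(k)}$.

For $v \geq 0$, this factor is analytic in $\Sigma$ with modulus at most one. Eq. (\ref{pw}) with
$a \to \kappa/2$ gives ${\cal E}(v) \leq {\cal E}(0)$. The same argument applies to each variable of a
many-particle wave function, so the inequality holds in all states.

To bound $Q$, let $J_+$ be the annihilation part of $J$. Then $B_p = J_+(ge^{-ipX}) +J_+(ge^{ipX})^\dagger$.
The squared norm of the second term acting on $\Psi$ equals $\|J_+(ge^{ipX})\Psi\|^2$ plus its vacuum
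value. Plancherel's theorem and $\int\|J_+(X)\Psi\|^2dX = {\cal E}/2$ now give
\be
Q(v) \leq 2{\cal E}(0)\max g^2 +\frac1{4\pi}\int g'^2dX \, .
\ee
Hence the horizon is stable.

For the converse, displace the Unruh vacuum by any nonzero, real, smooth profile $\varphi_0(x)$ with
compact support outside the horizon. This coherent state has finite ${\cal E}$. Put $j = \varphi_0'$, so
that $\hat j$ is entire. At time $v$, the mean field $j_v = \la\p_x\varphi\ra$ has
$\hat j_v = e^{-ivh}\hat j$ and the same $L^2$ norm as $j$. Choose $x_0$ such that $g = 1$ for $x < x_0$.
From $\|B_p\Psi\| \geq |\la B_p\ra|$ and Plancherel's theorem,
\be
Q(v) \geq D(v) \equiv \int_{-\infty}^{x_0}j_v^2\,e^{-\kappa x}dx \, .
\ee
Whenever $D(v)$ is finite, the Paley--Wiener theorem extends $\hat j_v$ to $\Sigma$. The Schwarz inequality
gives, for each $k_0 \in \Sigma$,
\be
|\hat j_v(k_0)|^2 \leq C\big[D(v) +\|j\|^2\big] \, ,
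\ee
with $C$ independent of $v$. The criterion can fail in two ways.

In the first case, $h$ is analytic in the strip but $\im h(k_0) > 0$ at some $k_0 \in \Sigma$. Such points
form an open set, so we may take $\hat j(k_0) \neq 0$. Then
\be
D(v) \geq C^{-1}|\hat j(k_0)|^2\,e^{2v\,\im h(k_0)} -\|j\|^2 \, ,
\ee
and \emph{the stress at the horizon grows at least exponentially.}

In the second case, $h$ has no analytic extension to the strip. Suppose that $D(v) < \infty$ for some
$v > 0$, and consider $W = \hat j_v/\hat j$, which is meromorphic in $\Sigma$. Its numerator belongs to the
Hardy class of $\Sigma$ and has continuous boundary values on the real axis, so it is continuous up to that
axis. Away from the real zeros of $\hat j$, the function $W$ is therefore continuous up to the axis, with
the values $e^{-ivh}$ of modulus one. Near a real zero it grows at most like a power. By the
Phragm\'en--Lindel\"of principle, it is bounded and continuous there as well.

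The reflection $W(k) = 1/\overline{W(\bar k)}$ now extends $W$ meromorphically to $|\im k| < \kappa/2$.
Consequently
\be
h' = \frac iv\frac{W'}{W}
\ee
is meromorphic in this strip, with only simple poles, whose residues lie in $(i/v)\mathbb Z$. There must
be a pole, since otherwise $h$ would be analytic. Its residue $\rho$ depends only on $h$, and $v|\rho|$
must be an integer. Therefore \emph{$Q(v)$ is infinite for all $v > 0$, except possibly on one arithmetic
progression.} This completes the proof. In both cases the instability occurs however weak the disturbance.

The last argument also explains why Section \ref{flux} avoids stronger regularity assumptions. If
$\la J\ra$ is smooth up to $X = 0$ at time $v$, its Taylor expansion continues $\hat j_v$ meromorphically
to the whole lower half-plane. Apart from the exceptional times, $h$ must then be entire. For any other
$h$, the evolution does not preserve smoothness at the horizon, or the Hadamard property, at any mass.

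Finally, the instability is not caused by the neglect of $V_l$. The exact solution of Eq. (\ref{radial})
that emerges from the horizon replaces $e^{ikx}$ by $e^{ikx}\mu +R\bar\mu$. Here $R(k)$ is the reflection
amplitude, $|R| \leq 1$, and $\mu$ is determined by $\mu(-\infty) = 1$ and
\be
\frac{d\mu}{dr_*} = \int_{-\infty}^{r_*}e^{-2ik(r_* -r_*')}V_l\,\mu\,dr_*' \, .
\ee
Since $V_l = O(F)$, Gronwall's inequality gives $|\mu -1| +|d\mu/dr_*| = O(F)$ near the horizon, uniformly
in real $k$. The correction to the $X$ derivative of a mode is thus $O(1 +|k|)$. After superposition with
the rapidly decreasing amplitude $e^{-ivh}\hat\varphi_0$, the correction to $\sqrt{D(v)}$ is bounded
uniformly in $v$. Both the growth and the divergence persist in four dimensions.

\section{Minimal flux and the endpoint of evaporation}
\label{endp}

Let $\sigma$ be the largest half-width of a strip about the real axis in which $h$ is analytic with
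$\im h\;\im k \geq 0$. Put $\sigma = 0$ if there is no such strip. By Eq. (\ref{crit}), the horizon is
stable exactly when
\be
M \geq M_* \equiv \frac1{8\sigma} \, .
\ee

The stable dispersion laws can be listed explicitly. The function $\tau = \tanh(\beta k/2)$ maps the strip
$|\im k| < \kappa/2$ conformally onto the plane cut along $(-\infty,-1]$ and $[1,\infty)$, and it preserves
the sign of the imaginary part. Write $h = 2T_0G(\tau)$, so that $G(0) = 0$ and $G'(0) = 1$. By the
Nevanlinna--Loewner theorem \cite{Bha}, a function so normalized is analytic on the cut plane with
$\im G\;\im\tau \geq 0$ if and only if $G = \int\tau(1 -\zeta\tau)^{-1}d\nu(\zeta)$ for a probability
measure $\nu$ on $[-1,1]$. As $G$ is odd, stability is equivalent to
\be
h(k) = 2T_0\int_{-1}^1\frac{\tau\,d\nu(\zeta)}{1 -\zeta^2\tau^2} \, , \qquad
\tau = \tanh\frac{k}{2T_0} \, .
\label{rep}
\ee

For $k \geq 0$, the extreme values $\zeta^2 = 0$ and $\zeta^2 = 1$ give
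\be
2T_0\tanh\frac k{2T_0} \leq h(k) \leq T_0\sinh\frac k{T_0} \, .
\ee
If the horizon is stable at every mass, we can let $T_0 \to \infty$ and obtain $h(k) = k$. Therefore
\emph{$0 < M_* \leq \infty$ unless $f_1$ and $f_2$ coincide.}

The first correction to the dispersion relation already bounds $M_*$. If $M_*$ is finite, $h$ is analytic
and odd, so $f_2^2/f_1^2 = 1 -\eta E^2 +O(E^4)$ for some $\eta$, and $h = k -\eta k^3/2 +O(k^5)$. Comparison
with the cubic term of Eq. (\ref{rep}) gives
\be
m \equiv \int\zeta^2d\nu = \frac13 -2\eta T_0^2 \, .
\ee
Since $0 \leq m \leq 1$, we find, whatever the behavior at high energy,
\be
M_* \geq \frac{\sqrt{6\eta}}{8\pi} \;\; (\eta > 0) \, , \qquad
M_* \geq \frac{\sqrt{3|\eta|}}{8\pi} \;\; (\eta < 0) \, .
\ee
Equality holds for $h = \tanh(\lambda k)/\lambda$ and $h = \sinh(\lambda k)/\lambda$, respectively, where
$\lambda$ is any length.

We turn to the flux. In the variable $\tau$, the occupation number is $n = (1 -\tau)/2\tau$, which equals
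$\int_\tau^1d\tau'/2\tau'^2$. Exchanging the order of integration in Eq. (\ref{Phi}) gives
\be
\Phi = \frac{T_0^2}{2\pi}\int_0^1\Big[\frac{G(\tau)}\tau\Big]^2d\tau \, .
\ee
As a check, the undeformed case $G = \mathrm{artanh}\,\tau$ makes the integral $\pi^2/6$ and the flux
$\kappa^2/48\pi$. Eq. (\ref{rep}) implies $G(\tau) \geq \tau$. Hence \emph{every rainbow black hole with a
stable horizon satisfies}
\be
\Phi \geq \frac{T_0^2}{2\pi} = \frac6{\pi^2}\cdot\frac{\kappa^2}{48\pi} \, .
\label{minflux}
\ee
The constant cannot be improved. It is attained by $f_1 = 1$ and
$f_2 = \lambda E/\mathrm{artanh}(\lambda E)$ at $M = M_* = \lambda/4\pi$.

If $\eta$ is known, Jensen's inequality gives the stronger estimate $G \geq \tau/(1 -m\tau^2)$, and so
\be
\Phi \geq \frac{T_0^2}{4\pi}\Big[\frac1{1 -m} +\frac{\mathrm{artanh}\sqrt m}{\sqrt m}\Big] \, .
\ee
This is also optimal, with equality when $\nu$ is concentrated at $\zeta^2 = m$.

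Eq. (\ref{rep}) further implies $G' \geq 1$ on $(0,1)$, which lets us keep the exact greybody factors.
From Eq. (\ref{L}),
\bea
L &=& \frac{T_0^2}{\pi}\int_0^1\Gamma\,\frac{GG'}{\tau}(1 -\tau)\,d\tau \;\geq\; \frac\alpha{M^2} \, ,
\label{minlum} \\
\alpha &=& \frac1{64\pi^3}\int_0^1\Gamma\Big(\frac{\mathrm{artanh}\,\tau}{4\pi}\Big)(1 -\tau)\,d\tau \, . \nn
\eea
The number $\alpha$ is positive and does not depend on the rainbow functions. The example that saturates
Eq. (\ref{minflux}) saturates this bound as well.

Let the mass seen by low-energy probes decrease according to the usual quasi-static law $dM/dt = -L$. Then
$dM^3/dt \leq -3\alpha$ as long as the horizon is stable. A black hole of initial mass $M_0 > M_*$
therefore reaches the critical mass within the time
\be
t_* \leq \frac{M_0^3 -M_*^3}{3\alpha} \, .
\label{time}
\ee
This is at most a fixed multiple of the ordinary Hawking lifetime.

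Lastly, we compute $M_*$ for the family used in the remnant literature \cite{Ali,AFK,GK,MWY},
\be
f_1 = 1 \, , \qquad f_2^2 = 1 -(\lambda E)^{2q} \, , \qquad q > 0 \, .
\label{AC}
\ee
Here $h = k(1 -\frac12|\lambda k|^{2q} +\cdots)$. Unless $q$ is an integer, $h$ is not analytic at the
origin and $M_* = \infty$. This includes the correction linear in $E$.

For integer $q$, set $\lambda = 1$ and write $h = k\sqrt Y$ and $z = -k^{2q}$. The dispersion relation
becomes $Y = 1 +zY^q$ with $Y(0) = 1$. For $z \neq 0$ its roots are finite, nonzero and simple, except at
\be
z_c = \frac{(q -1)^{q-1}}{q^q} \qquad (z_c = 1 \mbox{ for } q = 1) \, .
\ee
Hence $Y$ is analytic and nonzero in the $z$ plane cut along $[z_c,\infty)$. It is singular at $z_c$,
because $z = (Y -1)/Y^q$ gives $dY/dz \to \infty$ as $z$ increases to $z_c$. In the $k$ plane, the cuts
nearest to the real axis begin at $\pm z_c^{1/2q}e^{\pm i\pi/2q}$. The widest strip of analyticity thus
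has half-width $z_c^{1/2q}\sin(\pi/2q)$.

The sign condition holds throughout this strip. Indeed, suppose that $h$ were real at a point of its upper
half. Then $k^2 = h^2/(1 -h^{2q})$ would be real, so $k$ would be imaginary and $z$ real with $|z| < z_c$.
But $Y$ is positive on that interval, which makes $h$ imaginary and nonzero, a contradiction. So $\im h$
keeps the positive sign that it has near the origin. Restoring $\lambda$, we obtain
\be
M_* = \frac{\lambda}{8\sin(\pi/2q)}\Big[\frac{q^q}{(q -1)^{q-1}}\Big]^{1/2q} \, .
\ee
This gives $M_* = \lambda/8$ for the quadratic correction and $M_* = \lambda/4$ for the quartic one. Below
these masses $h$ is singular inside the strip (\ref{crit}), so the stress of a disturbance diverges at once.

\section{Conclusion}

We have extended the covariant anomaly method to a rainbow black hole in which every quantum probes the
geometry with its own energy. Finiteness of the covariant stress across the horizon fixes the late-time
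spectrum, and this boundary condition is stable exactly for $M \geq M_*$. In that range the flux is at
least $6/\pi^2$ of its undeformed value. The evaporation therefore leads to an instability of the horizon
at a positive mass, and cannot end in a stable remnant of the form (\ref{metric}).

The consequences for particular rainbow functions are as follows. For the family (\ref{AC}) with $q = 1$
or $2$, the remnant mass $\lambda/2$ of \cite{Ali} lies in the stable range, where Eq. (\ref{minflux})
forbids the flux to vanish. The complete evaporation found in \cite{MWY} would have to pass through the
unstable range. For the choice $f_1 = \exp(-E^2/2E_p^2)$, $f_2 = 1$ of \cite{PW}, with $E_p$ the Planck
energy, $k(\omega)$ is bounded and must be modified at high energy to meet our assumptions. Every such
modification has $M_* = \infty$, since an $h$ analytic on the real axis would obey
$k = h\exp(-h^2/2E_p^2)$ for all real $k$, which is impossible. The same argument applies to
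$f_1 = 1$, $f_2^2 = 1 +(\lambda E)^{2q}$ with $q \geq 1$, the case in which \cite{MWY} found remnants.

Our results concern a free scalar field on the metric (\ref{metric}). They do not cover dispersion defined
in a freely falling frame \cite{CJ,TWY}, where the horizon itself depends on the energy. Eq. (\ref{time})
uses the quasi-static law, which is reliable only well above the Planck mass. The stability criterion and
the bounds on the flux do not use it. We have not determined what the unstable black hole becomes. The
unbounded stress arises arbitrarily close to the horizon, so an answer requires the back reaction of that
stress, or short-distance physics that the rainbow metric does not contain.

\end{document}
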